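# Resonant production of diquarks beyond leading order at $pp$, $ep$ and $e^+e^-$ colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order corrections to the resonant production of scalar and vector diquarks, in the colour antitriplet or sextet, are calculated analytically. When the cross section is expressed through the inclusive partial width, the virtual corrections cancel. This gives next-to-leading order (NLO) predictions that hold for arbitrary magnetic and electric dipole moments of a vector diquark and do not depend on its ultraviolet completion. Direct and resolved photon processes are combined to obtain the NLO rates at $ep$ and $e^+e^-$ colliders. At next-to-next-to-leading order (NNLO) we find the exact term proportional to the number $n_f$ of light flavours, including the parts that threshold resummation does not predict. The leading-$n_f$ terms that distinguish a diquark from a colour singlet are given to all orders. The width of a scalar diquark is also obtained at order $\alpha_s^2n_f$.

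## I. Introduction

Bosons that couple to two quarks appear in $E_6$ models [1], in supersymmetry without $R$ parity and in other extensions of the standard model. Since two valence quarks can form them, dijet searches are very sensitive to such states. CMS excludes the $E_6$ scalar below 7.5 TeV [2].

Çakır and Şahin [3] computed the resonant production of scalar and vector diquarks at leading order for $pp$, $ep$ and $e^+e^-$ colliders, using the quark content of the photon in the last two cases. They estimated an LHC reach of about 9 TeV for $\alpha_{DQ}=0.1$.

For scalars at hadron colliders, the NLO corrections have since been found [4,5], and threshold logarithms have been resummed to NNLL accuracy [6]. Das, Majhi, Rai and Shivaji [7] calculated NLO production and decay for a vector with the Yang–Mills value of the chromomagnetic moment. Their Lagrangian is not renormalizable, and the heavy states that complete it can change the finite part of the loop correction. To our knowledge, diquark production with lepton beams has been studied only at tree level [3,8,9], and no complete NNLO colour structure specific to a diquark has been calculated.

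In this work we consider the subprocesses

$$q_1q_2\to DQ\,(+\,g,\ q'\bar q'),\qquad q_ig\to DQ\,\bar q_j,\qquad q_i\gamma\to DQ\,\bar q_j ,\tag{1}$$

and obtain three new results:

1. The NLO cross section of a vector diquark with arbitrary dipole moments, independent of the ultraviolet completion: Eqs. (21), (23) and (28).
2. The NLO cross sections of both spins at $ep$ and $e^+e^-$ colliders: Eqs. (29)–(31).
3. The exact $\alpha_s^2n_f$ terms in the production of both spins and in the scalar width, with an all-order extension: Eqs. (19), (24) and (25).

Relating production to a decay width beyond leading order is familiar from quarkonium [10]. Photon-induced terms for scalar leptoquarks were computed in [11]. We treat quark loops by the gluon-mass method of [12,13]. Throughout we use the narrow-width approximation, massless quarks and collinear factorization in the $\overline{\rm MS}$ scheme.

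## II. Interaction Lagrangian

We take a diquark of pole mass $M$ and spin $J$, coupled to one pair of quark flavours with one chirality:

$$L_S=y\,K^A_{ab}\,\bar q^{\,c}_{1a}P_\chi q_{2b}\,\phi_A^\dagger+{\rm H.c.},\qquad L_V=y\,K^A_{ab}\,\bar q^{\,c}_{1a}\gamma^\mu P_\chi q_{2b}\,V^\dagger_{A\mu}+{\rm H.c.}\tag{2}$$

The $K^A$ are orthonormal colour coefficients. The dimension and Casimir invariant are $(N_D,C_D)=(3,4/3)$ or $(6,10/3)$, and $C_F=4/3$.

Besides its covariant kinetic term, the vector may have the coupling $-ig_sV^\dagger_\mu(\kappa G^{\mu\nu}+\tilde\kappa\tilde G^{\mu\nu})V_\nu$. The Yang–Mills values are $\kappa=1$ and $\tilde\kappa=0$. We write

$$\Delta=\kappa-1,\qquad \rho=\Delta^2+\tilde\kappa^2,\qquad g=1+\kappa .$$

The photon has analogous parameters. For a scalar $\Delta=\rho=0$. Operators of higher dimension are not included at tree level.

The basic process is $q_1(p_1)q_2(p_2)\to DQ(P)\,g^*(k)$, with gluon virtuality $l=k^2$. We set $M=1$ unless it is shown, and define

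$$s=(p_1+p_2)^2,\quad t=(p_1-k)^2,\quad u=(p_2-k)^2,\quad D=s-1,\quad h=tu-l ,$$

so that $t+u=l-D$. We first take $\tilde\kappa=0$. After charge conjugation of quark 2, the amplitude is proportional to $T_1J_1^\mu+T_2J_2^\mu$, where $T_{1,2}$ are the colour charges of the quarks and

$$\begin{aligned}
J_1^\mu&=\bar v_2\Big[\frac{\mathcal V(2p_1-k)^\mu-\mathcal V\Sigma^\mu}{t}+Y^\mu\Big]u_1,\qquad
J_2^\mu=\bar v_2\Big[\frac{\mathcal V(2p_2-k)^\mu+\Sigma^\mu\mathcal V}{u}+Y^\mu\Big]u_1,\\
Y^\mu&=\frac{\mathcal V(2P+k)^\mu+\tfrac g2[\Sigma^\mu,\mathcal V]}{D},\qquad \Sigma^\mu=\tfrac12[\not k,\gamma^\mu].
\end{aligned}\tag{3}$$

Here $\mathcal V=1$ for a scalar, and $\mathcal V=\not\varepsilon^{\,*}$ for a vector of polarization $\varepsilon$. Both currents are conserved. The chirality projector contributes only an overall factor to spin sums, since there are three independent momenta.

Using $2T_1\cdot T_2=C_D-2C_F$, the squared amplitude divided by the Born term is

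$$g_s^2\big(C_F|J_1-J_2|^2+C_D\,\omega\big),\qquad \omega={\rm Re}\,J_1\cdot J_2^* ,\tag{4}$$

where products include the spin sums and the Born normalization. The first term is exactly that of a colour singlet resonance. All the dependence on the colour of the diquark is in $\omega$.

**Scalar.** The terms of the trace with zero, one and two factors of $\Sigma$ are

$$\frac{2sl(2s-l)}{Dtu}+\frac{2s(4s-l)}{D^2},\qquad \frac{2sl(l-3D)}{Dtu}-\frac{8s}{D},\qquad 4+\frac{4lD-2ls}{tu}.$$

The Born trace is 2, and the gluon polarization sum supplies a minus sign. Hence

$$\omega_S=-\frac{2(s^2+1)-sl}{D^2}-\frac{2l}{Dtu}.\tag{5}$$

**Vector.** Write $J_i=A_i+Y$. The metric terms of the two polarization sums give

$$A_1\!\cdot\! A_2=-\frac{8s(1+l)}{tu},\qquad A_1\!\cdot\! Y=\frac{4st-8s+4g(h-ls)}{tD},\qquad Y\!\cdot\! Y=\frac{4g^2(h-ls)-4s(2s+2-l)}{D^2},$$

and $A_2\cdot Y$ follows from $t\leftrightarrow u$. For $\varepsilon\to P$, both currents reduce to

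$$\big[(l-\Delta\,k\!\cdot\! P)j^\mu+(j\!\cdot\! k)(\Delta P-k)^\mu\big]/D,\qquad j^\mu=\bar v_2\gamma^\mu u_1,\quad k\!\cdot\! P=(D-l)/2 .$$

The $PP$ term of the polarization sum therefore adds $[4s(l-\Delta\,k\!\cdot\! P)^2-2h(\Delta^2s-\kappa^2l)]/D^2$. Dividing the total by the Born trace, which is 4, we find

$$\begin{aligned}
\omega_V={}&\frac1{D^2}\Big\{s(l-4)-gD(D-l)+g^2(h-ls)+s\big[l-\tfrac\Delta2(D-l)\big]^2-\tfrac h2(\Delta^2s-\kappa^2l)\Big\}\\
&+\frac{l}{Dtu}\big[g(s+1)(D-l)-2s^2\big].
\end{aligned}\tag{6}$$

At $l=0$ neither (5) nor (6) has a collinear pole.

**On-shell emission.** For $l=\Delta=0$, Eq. (3) gives $tJ_1^\mu+uJ_2^\mu\propto k^\mu$. Both currents are then multiples of $J_1-J_2$, which is the factorization behind the radiation zero [14]. A nonzero $\Delta$ adds the same term to $J_1$ and $J_2$. Its square and its interference with $J_1-J_2$ can be read from (6).

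For electric charges $e_1$, $e_2$ and $e_D=e_1+e_2$, the quantity $\Omega=M^2|e_1J_1+e_2J_2|^2$ is thus

$$\Omega=\frac{2\mathcal N\xi^2}{tu}+2\Delta e_D\xi\,\frac{t-u}{t+u}+\frac{\rho\,e_D^2}{(t+u)^2}\Big[tu+\frac{s(t^2+u^2)}{4M^2}\Big],\qquad \xi=\frac{e_Du}{t+u}-e_2 ,\tag{7}$$

with $\mathcal N_S=s^2+M^4$ and $\mathcal N_V=t^2+u^2+2sM^2$. For the vector this is the known $W\gamma$ expression [14].

We have restored $\tilde\kappa$ in (7) as follows. For a boson of definite helicity $\tilde G=\pm iG$, so $\Delta\to\Delta\pm i\tilde\kappa$. The remaining helicity amplitudes are relatively real in planar kinematics, so $\tilde\kappa$ enters only through $\rho$. For a gluon one substitutes $e_i^2\to C_F$, $e_ie_D\to C_D/2$ and $e_D^2\to C_D$.

## III. Decay Widths

Let $a=\alpha_s(\mu)/2\pi$ and $b=-n_f/3$. We use the following result [12,13]. Suppose that an infrared-finite quantity has a first-order correction $a\,r(l)$ when the gluon has squared mass $l$, and that it needs no overall ultraviolet subtraction. Its terms with the highest power of $n_f$ are then

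$$\sum_{n\ge0}a^{n+1}b^n\,\partial_\nu^n\Big[\big(e^{5/3}\mu^2\big)^\nu B(\nu)\Big]_{\nu=0},\qquad B(\nu)=-\frac{\sin\pi\nu}{\pi}\int_0^\infty\!dl\;l^{-1-\nu}r(l).\tag{8}$$

The integral is continued from ${\rm Re}\,\nu<0$. Equivalently, $B$ is the correction computed with the propagator $(-k^2)^{-1-\nu}$. This propagator is a superposition of massive ones, so (8) covers both uncut quark loops and real pairs.

**Real emission.** The functions (5) and (6) describe production for $s>1$ and, by crossing, decay for $s<1$. The phase-space factors are

$$\frac{d\Gamma}{\Gamma_0}=\frac a2\,C_D\,\omega\,ds\,dt\quad\text{(decay)},\qquad dC=\frac{a}{2s}\,C_D\,\omega\,dt\quad\text{(production)},$$

where $C$ is normalized as in Eq. (20) below. Put $t=-Dx$ and $w=1+Dx$. Then $h=w(l_m-l)$ with $l_m=D^2x(1-x)/w$. In both channels the physical region is $0<x<1$ and $0<l<l_m$. We therefore define

$$\Phi(s,\nu)=-\frac{\nu|D|}{2}\int_0^1\!dx\int_0^{l_m}\!dl\;l^{-1-\nu}\,\omega=\frac{F(s)-\nu\,G(s)}{|D|}+O(\nu^2).\tag{9}$$

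Let $\langle\cdots\rangle$ denote the integral over $x$, and let $\omega_0$ be $\omega$ at $l=0$ and fixed $x$. Then

$$F=\frac{D^2}{2}\langle\omega_0\rangle,\qquad G=\frac{D^2}{2}\Big\langle\omega_0\ln l_m+\int_0^{l_m}\!dl\,\frac{\omega-\omega_0}{l}\Big\rangle .$$

The first of these gives

$$F_S=-(s^2+1),\qquad F_V=-\tfrac23(s^2+s+1)+D^2\Big[\frac{\rho(s+1)}{12}-\frac\Delta6\Big].\tag{10}$$

We evaluate $G$ for the scalar and for the Yang–Mills vector. The region is symmetric under $t\leftrightarrow u$ at fixed $l$, so we may replace $1/t+1/u$ by $2/t$. The integrands become

$$\begin{aligned}
D^2\omega_S&=-2(s^2+1)+l\Big[s-\frac{2D}{tu}\Big],\\
D^2\omega_V&\to-2(s^2+1)+4D^2x(1-x)+l\Big[sl-s-2-4w+\frac{w(l_m-l)}2+\frac{4(s+1)}x-\frac{2s^2D}{tu}\Big].
\end{aligned}$$

With $\lambda=s\ln s/D$, the required integrals are

$$\begin{aligned}
&\langle\ln l_m\rangle=2\ln|D|-1-\lambda,\qquad \langle l_m\rangle=\tfrac12(s+1)-\lambda,\qquad \langle l_m/x\rangle=D(\lambda-1),\\
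&\langle l_m^2\rangle=\tfrac13(s^2+10s+1)-2(s+1)\lambda,\qquad \langle wl_m^2\rangle=\tfrac1{12}(s+1)(s^2-8s+1)+s\lambda,\\
&D^2\langle x(1-x)\ln l_m\rangle=\tfrac13D^2\ln|D|-\tfrac16s(s-3)\lambda-\tfrac1{36}(5s^2+2s+5),\\
&\Big\langle\int_0^{l_m}\frac{dl}{tu}\Big\rangle=\Big\langle\frac{\ln w}{D^2x}\Big\rangle=-\frac{{\rm Li}_2(1-s)}{D}.
\end{aligned}$$

They yield

$$G_S=-2(s^2+1)\ln|D|+\Big(s^2-\frac s2+1\Big)\lambda+\frac{5s^2+s+4}{4}+{\rm Li}_2(1-s),\tag{11}$$

$$G_V=-\frac43(s^2+s+1)\ln|D|+\frac{s(52s+27)}{24}\lambda+\frac{27s^3-317s^2-53s+547}{288}+s^2{\rm Li}_2(1-s).\tag{12}$$

As $s\to1$ from either side, and for either spin,

$$\Phi\to-2\varphi(\nu)|D|^{-1-2\nu},\qquad \varphi=\frac{\Gamma(1-\nu)^2}{\Gamma(2-2\nu)},\qquad G\to4-4\ln|D| .\tag{13}$$

We also need the constants

$$\eta=-\int_0^1ds\,\frac{G-4+4\ln(1-s)}{1-s}.$$

For $n=0,1,2$, the integral $\int_0^1ds\,(s^n\lambda-1)/(1-s)$ equals $1-\zeta_2$, $2-2\zeta_2$ and $\frac{13}4-3\zeta_2$. The other terms are standard, and we obtain

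$$\eta_S=\frac{19}8+3\zeta_2-\zeta_3,\qquad \eta_V=-\frac{2567}{288}+\frac{41}4\zeta_2-\zeta_3 .\tag{14}$$

**Width of the scalar.** The scalar theory is renormalizable, so its width can be expressed through the $\overline{\rm MS}$ coupling $y$.

Let $V_{qq}$ and $V_{qD}$ be the quark–quark and quark–diquark vertex graphs, and let $\delta Z$ be the correction to the diquark residue. Since $-T_1\cdot T_2=C_F-C_D/2$ and $T_i\cdot(T_1+T_2)=C_D/2$, the coefficient of $aC_D$ in the rate is $-{\rm Re}\,V_{qq}+2V_{qD}+\delta Z$.

In Feynman gauge, up to scaleless terms, the three numerators are $-2$, $\,2-(p_1-k)^2$ and $(2P-k)^2$. With the propagator $(-k^2)^{-1-\nu}$, Feynman parameters reduce each graph to beta functions:

$$V_{qq}=-\frac{\pi e^{i\pi\nu}}{\nu\sin\pi\nu},\qquad V_{qD}=-\frac{E}{2\nu^2(1-\nu)},\qquad \delta Z=-\frac{3E}{2(1-\nu)(2-\nu)},\tag{15}$$

where

$$E=\frac{\Gamma(1-2\nu)\Gamma(1+\nu)}{\Gamma(1-\nu)}=1+2\zeta_2\nu^2+2\zeta_3\nu^3+\dots$$

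The virtual and real parts of $B(\nu)$ are, to order $\nu$,

$$\begin{aligned}
-{\rm Re}\,V_{qq}+2V_{qD}+\delta Z&=-\frac1\nu-\frac74-4\zeta_2-\nu\Big(\frac{17}8+2\zeta_2+2\zeta_3\Big),\\
\frac{\sin\pi\nu}{\pi\nu}\int_0^1\!ds\,\Phi_S&=\frac1\nu+\frac72+\nu\,(4-2\zeta_2+\eta_S).
\end{aligned}\tag{16}$$

Their sum is

$$B(\nu)=\tfrac74-4\zeta_2+\nu\big(\tfrac{17}4-\zeta_2-3\zeta_3\big)+O(\nu^2).\tag{17}$$

This is the four-dimensional part. In $d=4-2\epsilon$ dimensions there is an additional contribution from large Euclidean $K=-k^2$. After angular averaging, the three graphs have weights $d$, $1$ and $3-4/d$ in this region. They combine into

$$\frac{e^{\gamma_E\epsilon}}{2\Gamma(2-\epsilon)}\Big(-d+2+3-\frac4d\Big)\Big(\frac{\mu^2}K\Big)^{\epsilon}\frac{dK}K=\frac{3\epsilon}4\Big(1+\frac{5\epsilon}6+\dots\Big)\Big(\frac{\mu^2}K\Big)^{\epsilon}\frac{dK}K .\tag{18}$$

Integration over $K>M^2$ adds $3/4$ at first order. A renormalized quark loop multiplies the integrand by $ab\,[(1+5\epsilon/3)(\mu^2/K)^\epsilon-1]/\epsilon$. The integral then equals $ab\,(-3/(8\epsilon)+5/16)$, and the pole is removed by the counterterm for $y$.

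The $C_F$ terms are those of Higgs decay to quarks [15]. Combining them with (8), (17) and (18), we find at $\mu=M$

$$\begin{aligned}
\frac{\Gamma_S}{\Gamma_0}=1&+a\Big[\frac{17}2C_F+\Big(\frac52-4\zeta_2\Big)C_D\Big]\\
&-\frac{n_f}3a^2\Big[\Big(\frac{195}8-3\zeta_2-6\zeta_3\Big)C_F+\Big(\frac{359}{48}-\frac{23}3\zeta_2-3\zeta_3\Big)C_D\Big]+O(a^2n_f^0),
\end{aligned}\tag{19}$$

where $\Gamma_0=y^2M/16\pi$ for distinct flavours. The first-order width was calculated in [7], and the $n_fC_D$ term is new. As a check, the pole gives a term $-n_fC_Da^2/4$ in $d\ln y^2/d\ln\mu^2$, in agreement with the general two-loop beta function [16].

## IV. Signal Cross Sections

Let $\Gamma_{DQ}$ be the inclusive partial width of the antidiquark into $\bar q_1\bar q_2$ together with gluons, photons and light pairs. It equals the corresponding diquark width if CP is conserved.

For given chiralities, the two-body vertex has a single on-shell form factor. By CPT, its modulus is the same in this decay and in $q_1q_2\to DQ$. At first order, in any common regularization, we therefore have

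$$\hat\sigma\propto1+V+R_{\rm prod},\qquad \Gamma_{DQ}\propto1+V+R_{\rm dec},$$

with the same virtual term $V$. The collinear counterterms are included in $R_{\rm prod}$.

The quotient $1+R_{\rm prod}-R_{\rm dec}$ contains only tree amplitudes. Loops of heavy partners, weak loops and the renormalization of $y$ all drop out. The same holds for the terms $a^{n+1}n_f^n$, because a product of two corrections has at least one power of $n_f$ fewer.

For beams $A$ and $B$ with squared energy $S$, and with $\tau=M^2/S$, we can thus write

$$\sigma=\frac{\sigma_0}{S}\sum_{\alpha,\beta}\big[f_{\alpha/A}\otimes f_{\beta/B}\otimes C_{\alpha\beta}\big](\tau),\qquad \sigma_0=\frac{4\pi^2}{9}(2J+1)N_D\frac{\Gamma_{DQ}}M .\tag{20}$$

Here $\otimes$ is the Mellin convolution, $z=M^2/\hat s$, and $C_{qq}=\delta(1-z)$ at leading order. Sums over quarks run over both $(i,j)=(1,2)$ and $(2,1)$, even for equal flavours. The dijet rate is $\sigma$ times the branching ratio. We use a common renormalization and factorization scale $\mu$, and define $[f]_+=f-\delta(1-z)\int_0^1f$.

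### A. $pp$ collider

**Quark–quark channel at NLO.** We write

$$C_{qq}=\delta(1-z)+a\,(C_Fc_F+C_Dc_0).\tag{21}$$

By (4), $c_F$ is the coefficient for a colour singlet, normalized to its width. The Drell–Yan result [17] and the width factor $1+\frac32aC_F$ give

$$\begin{aligned}
c_F^V={}&2\Big[\frac{1+z^2}{1-z}\Big]_+\ln\frac{M^2}{\mu^2}+4(1+z^2)\Big[\frac{\ln(1-z)}{1-z}\Big]_+-\frac{2(1+z^2)\ln z}{1-z}+\Big(\frac{2\pi^2}3-\frac{19}2\Big)\delta(1-z),\\
c_F^S={}&c_F^V+2[1-z]_+ .
\end{aligned}\tag{22}$$

The second line follows from $\mathcal N_S-\mathcal N_V=2tu$.

The $C_D$ part has only a soft singularity. In the diquark rest frame $\omega\to-1/E_g^2$, in production as well as in decay. The soft regions therefore cancel for any regulator, and

$$c_0=\lim_{\delta_0\to0}\Big\{\theta(1-z-\delta_0)\frac{z^2F(1/z)}{1-z}-\delta(1-z)\int_0^{1-\delta_0}\!ds\,\frac{F(s)}{1-s}\Big\}.$$

Apart from the term in $\rho$, Eq. (10) satisfies $z^2F(1/z)=F(z)$. Hence

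$$\begin{aligned}
c_0^S&=-\Big[\frac{1+z^2}{1-z}\Big]_+,\\
c_0^V&=-\frac23\Big[\frac{1+z+z^2}{1-z}\Big]_+-\frac\Delta6[1-z]_++\frac\rho{12}\Big[\frac{1-z^2}{z}-\frac23\delta(1-z)\Big].
\end{aligned}\tag{23}$$

Multiplying the scalar result by (19) reproduces Eq. (4.5) of [5]. For $\Delta=\rho=0$, the vector result equals the quotient of Eqs. (3.20) and (4.6) of [7]. Our derivation shows that this quotient holds in every ultraviolet completion with the same tree amplitudes.

The QED correction follows from (21) with $a\to\alpha/2\pi$, $C_F\to(e_1^2+e_2^2)/2$ and $C_D\to e_D^2$, using the electromagnetic moments.

**Beyond NLO.** Let $C_{qq}^{\rm sing}$ be the width-normalized coefficient of a colour singlet with the same spin. Applying (8) to the difference between production and decay gives, for $\tilde\kappa=0$ and any $\kappa$,

$$C_{qq}-C_{qq}^{\rm sing}=C_D\sum_{n\ge0}a^{n+1}b^n\,\partial_\nu^n\bigg\{\Big(\frac{e^{5/3}\mu^2}{M^2}\Big)^{\nu}\frac{\sin\pi\nu}{\pi\nu}\Big[z\,\Phi\Big(\frac1z,\nu\Big)-\delta(1-z)\!\int_0^1\!ds\,\Phi(s,\nu)\Big]\bigg\}_{\nu=0},\tag{24}$$

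up to terms with fewer powers of $n_f$. By (13), the two terms in the square bracket have the same pole $\delta(1-z)\varphi(\nu)/\nu$, which cancels. Expanding with (9), the NNLO term is

$$\begin{aligned}
\big(C_{qq}-C_{qq}^{\rm sing}\big)\Big|_{a^2n_f}&=-\frac{n_f}3\,a^2C_D\Big[\Big(\frac53+\ln\frac{\mu^2}{M^2}\Big)c_0-c_1\Big],\\
c_1&=\Big[\frac{4-4\ln(1-z)}{1-z}\Big]_++\frac{z^2G(1/z)-4+4\ln(1-z)}{1-z}+\eta\,\delta(1-z).
\end{aligned}\tag{25}$$

For the scalar and the Yang–Mills vector, $G$ and $\eta$ are given in (11), (12) and (14). The last two terms of $c_1$ lie beyond NNLL resummation.

The singlet cross sections and widths are known at NNLO [15,17]. No other channel has a factor $n_f$ at this order. In $qg$ scattering the only closed quark loop is on the external gluon and is scaleless, and the coupling and gluon-density counterterms proportional to $n_f$ cancel. The remaining channels have no free flavour sum. Equation (25) therefore completes the $n_f$ term of the NNLO cross section. A model with an additional colour octet coupled to light quarks would add its own tree-level pair emission.

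We have two independent checks of these results.

*Soft limit.* At $\mu=M$, the coefficient of $[1/(1-z)]_+$ in (25) is $\frac{11}{18}n_fC_D(\alpha_s/\pi)^2$. This agrees with the two-loop soft function of a heavy coloured state, as obtained from Eqs. (24) and (34) of [18].

*Linear power term.* Near $\nu=1/2$, both spins give

$$\Phi\simeq-2\pi|D|^{-1-2\nu}\big(1+\tfrac34D+\dots\big).$$

The $N$th moment of the square bracket in (24) then has the pole $2\pi(N+\frac12)/(1-2\nu)$. This corresponds to a term $-\alpha_sC_D(N+\frac12)\sqrt l/M$, linear in the gluon mass. A physical moment of the cross section is proportional to $\Gamma_{DQ}M^{-2N-1}C_{qq}(N)$, and the pole mass contains the term $-\alpha_sC_D\sqrt l/2$ [19]. The two linear terms cancel for every $N$, as they should.

**Quark–gluon channel.** We cross (7) to an incoming boson and an outgoing $\bar q_j$, and set $\hat s=1$. Then $t=1$, $u=v-1$, $s=z-v$ and $M^2=z$, with $z<v<1$. The numerators are

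$$\mathcal N_S=v^2-2zv+2z^2,\qquad \mathcal N_V=v^2-2(1+z)v+2(1+z^2).$$

Only the $e_j^2$ term is collinear divergent, and it coincides with the singlet term. After $\overline{\rm MS}$ subtraction,

$$-\frac12\int_z^1dv\,\Omega\ \to\ e_j^2c_g+2e_je_DU+e_D^2(W-U).\tag{26}$$

From [17] and $\mathcal N_S-\mathcal N_V=2tu$,

$$c_g^V=\big[z^2+(1-z)^2\big]\ln\frac{M^2(1-z)^2}{\mu^2z}+\frac{(1-z)(1+7z)}2,\qquad c_g^S=c_g^V-2(1-z).$$

The finite functions are

$$U=\int_z^1\!dv\Big[\frac{\mathcal N}v+\Delta\frac{2-v}{2v}\Big],\qquad W=\int_z^1\!\frac{dv}{v^2}\Big[\mathcal N+\frac\Delta2(2-v)^2+\frac\rho2\Big(1-v+\frac{(v-z)(v^2-2v+2)}{4z}\Big)\Big].$$

Integration gives

$$\begin{aligned}
U_S&=\tfrac12(1-z)(1-3z)-2z^2\ln z,\\
W_S&=(1-z)(1+2z)+2z\ln z,\\
U_V&=-\tfrac32(1-z^2)-2(1+z^2)\ln z-\Delta\big[\ln z+\tfrac12(1-z)\big],\\
W_V&=\frac{(1-z)(2+z+2z^2)}z+2(1+z)\ln z+\Delta\Big[2\ln z+\frac{(1-z)(4+z)}{2z}\Big]+\rho\,\frac{(1-z)(1-z-4\ln z)}{16z}.
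\end{aligned}\tag{27}$$

For a gluon, $U$ drops out and the colour average supplies a factor $3/8$. Thus

$$C_{qg}=\frac a2\Big(c_g+\frac{C_D}{C_F}W\Big).\tag{28}$$

The scalar case agrees with Eq. (4.6) of [5]. For $\Delta=\rho=0$, $W_V$ agrees with Eq. (3.25) in the arXiv version of [7]. The $C_D$-independent term printed there exceeds the Drell–Yan function by $\frac12[z^2+(1-z)^2]$. This is the shift that results from averaging over 2 instead of $2-2\epsilon$ gluon polarizations. Equation (28) is the form to use with $\overline{\rm MS}$ densities.

**Size of the corrections.** If the parton luminosity falls as $\tau^{-N}$, convolution with $C_{qq}$ multiplies the rate by the moment $\int_0^1dz\,z^{N-1}C_{qq}$. Table I evaluates the formulas above for one steeply falling example. At fixed width, spin and $\kappa$ change the NLO factor there by less than 1%, while colour changes it by 6%.

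**Table I.** Moments at $N=10$ for $\mu=M$, $\alpha_s=0.075$, $n_f=6$ and $\tilde\kappa=0$. Paired entries refer to the antitriplet and the sextet.

| Diquark | $c_F$ | $c_0$ | $\frac53c_0-c_1$ | NLO factor, Eq. (21) | Term in Eq. (25) |
|---|---|---|---|---|---|
| Scalar | 36.92 | 4.35 | 33.4 | 1.657, 1.761 | −0.013, −0.032 |
| Vector, $\kappa=1$ | 37.90 | 4.19 | 32.5 | 1.670, 1.770 | −0.012, −0.031 |
| Vector, $\kappa=0$ | 37.90 | 4.05 | not evaluated | 1.668, 1.764 | not evaluated |

### B. $ep$ collider

As in [3], we describe the electron by a flux $f_{\gamma/e}$ of quasi-real photons. The parton densities of the photon are of order $\alpha/\alpha_s$. The direct process $q_i\gamma\to DQ\,\bar q_j$ is therefore of the same order as the QCD correction to the resolved process.

For a photon the colour average supplies a factor 3, and (26) gives

$$C^{(j)}_{q\gamma}=\frac{3\alpha}{2\pi}\Big[e_j^2c_g+2e_je_DU+e_D^2(W-U)\Big].\tag{29}$$

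Here $U$ and $W$ contain the electromagnetic moments. For $uu$ and $dd$ diquarks the bracket reduces to $e_j^2(c_g+4W)$. The complete NLO cross section is

$$\begin{aligned}
\sigma_{ep}=\frac{\sigma_0}S\sum_{(i,j)}f_{\gamma/e}\otimes\Big[&f_{i/\gamma}\otimes f_{j/p}\otimes C_{qq}+\big(f_{i/\gamma}\otimes f_{g/p}+f_{g/\gamma}\otimes f_{i/p}\big)\otimes C_{qg}\\
&+f_{i/p}\otimes C^{(j)}_{q\gamma}\Big](\tau).
\end{aligned}\tag{30}$$

The leading-order formula of [3] corresponds to the first term with $C_{qq}=\delta(1-z)$.

The pointlike part of the photon evolution is

$$\frac{df_{j/\gamma}}{d\ln\mu^2}=\frac{3\alpha}{2\pi}e_j^2\big[z^2+(1-z)^2\big]+\dots$$

It cancels against the logarithm in (29). Equation (30) is therefore independent of $\mu$ at this order, and the region shared by the direct and resolved processes is counted once. For photon densities in the ${\rm DIS}_\gamma$ scheme [20], one subtracts $[z^2+(1-z)^2]\ln\frac{1-z}z-1+8z(1-z)$ from $c_g$ in (29).

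### C. $e^+e^-$ collider

With a photon flux from each beam, the same coefficients give

$$\sigma_{ee}=\frac{\sigma_0}S\sum_{(i,j)}f_{\gamma/e}\otimes f_{\gamma/e}\otimes f_{i/\gamma}\otimes\Big[f_{j/\gamma}\otimes C_{qq}+2f_{g/\gamma}\otimes C_{qg}+2C^{(j)}_{q\gamma}\Big](\tau).\tag{31}$$

The last term describes events in which only one photon is resolved. It cancels the pointlike scale dependence of both photons.

The doubly direct process $\gamma\gamma\to DQ\,\bar q_1\bar q_2$ is of order $\alpha^2$, compared with $(\alpha/\alpha_s)^2$ for the leading term, and so belongs to NNLO. Equation (31) is thus the complete NLO two-photon rate. It also applies to muon beams with the appropriate flux. Antidiquark rates at all three colliders follow by exchanging quarks and antiquarks.

## V. Conclusion

At NLO, the resonant cross section of a diquark is fixed by its quantum numbers, mass, partial width and dipole moments. We have given it in closed form for both spins and both colour representations at $pp$, $ep$ and $e^+e^-$ colliders. For vectors, the result needs no assumption about loops of heavier states.

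We have also obtained the exact $n_f$ term at NNLO and the leading-$n_f$ colour-dependent terms at every order. For scalars, Eq. (19) converts the $\alpha_s^2n_f$ result to the Lagrangian coupling.

The NNLO terms without $n_f$ and the corrections of order $\Gamma/M$ are not calculated here. We have not recomputed the numerical discovery limits of [3], which also require parton densities, backgrounds and a detector model. The formulas above supply the signal rates for such an analysis.
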